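\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{te}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\fL}{\mathfrak L}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{The Kingman tree length process has logarithmically divergent quadratic variation and finite $p$-variation for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compensated length of the genealogical tree of a stationary Moran population converges, for large population sizes, to a c\`adl\`ag process. Dahmer, Knobloch and Wakolbinger (2014) showed that this process has infinite quadratic variation. We prove that along deterministic partitions of $[0,T]$ the sum of its squared increments equals four times the entropy of the partition, plus an explicit random variable, plus an error that vanishes with the mesh. The infimum over all partitions of mesh at most $\eps$ is almost surely $2T\log(1/\eps)-2T\log\log(1/\eps)+O(1)$. Finally, we decide for every nondecreasing function $\psi$ whether the $\psi$-variation is finite. In particular, the $p$-variation is finite if and only if $p>2$.
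\end{abstract}

\section{Introduction and main results}

Kingman's coalescent \cite{K82} is the standard description of the genealogy of a large neutral population. It appears exactly in the Moran model of size $N$. There every unordered pair of individuals is selected at rate $1$, whereupon one member of the pair, chosen by a fair coin, is replaced with a child of the other. We run the model from time $-\infty$. The genealogy at time $t$ is then a Kingman $N$-coalescent: a binary tree which has $j$ lineages during an exponential time with parameter $\binom j2$, independently for $j=2,\dots,N$.

Let $\ell^N_t$ be the total length of this tree. Pfaffelhuber, Wakolbinger and Weisshaupt \cite[Theorem 1]{PWW11} proved that $(\ell^N_t-2\log N)_{t\in\RR}$ converges in law, in the Skorokhod topology, to a stationary c\`adl\`ag process $\fL$, the \emph{Kingman tree length process}. They also showed that $\EE(\fL_\delta-\fL_0)^2\sim4\delta\log(1/\delta)$ as $\delta\to0$. The depth and the external length of the evolving tree are studied in \cite{PW06} and \cite{DK17}, and the lengths of other evolving genealogies in \cite{BD16,KSW14,S12}.

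Fix $T>0$. For a partition $\cP$ of $[0,T]$ with points $0=t_0<\dots<t_l=T$ and mesh $|\cP|$, put
\[
Q(\cP)=\sum_{i=1}^l(\fL_{t_i}-\fL_{t_{i-1}})^2,\qquad
H(\cP)=\sum_{i=1}^l(t_i-t_{i-1})\log\frac1{t_i-t_{i-1}}.
\]
Dahmer, Knobloch and Wakolbinger \cite[Theorem 2]{DKW14} proved that $Q(\cP)\to\infty$ almost surely as $|\cP|\to0$, so that $\fL$ is not a semimartingale. Their argument applies to all partitions simultaneously, but gives no rate. We are not aware of later results on the rate, or of any upper bound on the variation of the paths. These are the questions we address.

Let us explain heuristically what to expect. As observed in \cite{DKW14}, jumps of size about $2/k$ arrive at rate $k-1$. The sum
\[
\Sigma(h)=\sum_{0<u\le T}(\Delta\fL_u)^2\,\1\{|\Delta\fL_u|>h\}
\]
should therefore be close to $4T\log(1/h)$. Over a time span $\eps$, jumps smaller than $\eps$ are balanced by the growth of the tree, which suggests $Q\approx\Sigma(\eps)$ for equal spacing $\eps$. A partition chosen with knowledge of the path can do better. It can hide jumps below the typical size $\sqrt{\eps\log(1/\eps)}$ of an increment, and this removes half of the logarithm. Our first two theorems make both statements precise.

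\begin{te}\label{T1}
The limit $W=\lim_{h\to0}\big(\Sigma(h)-4T\log(1/h)\big)$ exists almost surely and is square integrable. There is a constant $C=C(T)$ such that every deterministic partition with $|\cP|\le1/8$ satisfies
\[
\EE\,\big|\,Q(\cP)-4H(\cP)-(W-6T)\,\big|\le C\,|\cP|^{1/12}.
\]
Thus $Q(\cP_n)-4H(\cP_n)\to W-6T$ in $L^1$ whenever $|\cP_n|\to0$, and almost surely if $\sum_n|\cP_n|^{1/12}<\infty$.
\end{te}

\begin{te}\label{T2}
Almost surely, as $\eps\to0$,
\[
\inf_{|\cP|\le\eps}Q(\cP)=2T\log\frac1\eps-2T\log\log\frac1\eps+O(1),
\]
where the bound on the error term may depend on the path.
\end{te}

Theorem \ref{T2} is the sharp form of the result of \cite{DKW14}. It also shows that almost sure convergence in Theorem \ref{T1} requires some condition on the speed. Indeed, by right continuity there are for each $m$ finitely many deterministic partitions of mesh at most $2^{1-m}$, one of which has $Q\le1+\inf_{|\cP|\le2^{-m}}Q(\cP)$ with probability at least $1-2^{-m}$. List them all in one sequence. Since $H(\cP)\ge T\log(1/|\cP|)$, along this sequence $\liminf(Q-4H)=-\infty$ almost surely. We do not determine the weakest sufficient speed, and the exponent $1/12$ is not claimed to be optimal.

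We next ask by how much the square has to be reduced for the variation to become finite. Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\psi(0)=0$ and $\psi(x)>0$ for $x>0$, and put $V_\psi=\sup_\cP\sum_i\psi(|\fL_{t_i}-\fL_{t_{i-1}}|)$. No further regularity of $\psi$ is assumed.

\begin{te}\label{T3}
The variation $V_\psi$ is almost surely finite if both of the following conditions hold, and almost surely infinite otherwise:
\begin{align}
&\int_0^{1/2}\frac{\psi(x)}{x^3}\,dx<\infty,\tag{a}\label{a}\\
&\int_0^{1/2}\exp\Big(-\frac{c\,x^2}{\psi(x)\log(1/x)}\Big)\frac{dx}x<\infty\quad\text{for some }c>0.\tag{b}\label{b}
\end{align}
\end{te}

Hence the $p$-variation is finite exactly for $p>2$. If $\psi(x)=x^2/(\log(1/x)(\log\log(1/x))^\beta)$ near zero, then $V_\psi$ is finite exactly for $\beta>1$. Condition \eqref{a} comes from the jumps and \eqref{b} from Gaussian fluctuations. Neither implies the other: the case $\beta=1$ satisfies only \eqref{b}, and $\psi(x)=\sum_m n_m^{-1}4^{-n_m}\1\{x\ge2^{-n_m}\}$ with $n_m=2^m$ satisfies only \eqref{a}. The classical counterparts of Theorem \ref{T3} are the results of Taylor \cite{T72} for Brownian motion and of Fristedt and Taylor \cite{FT73} for stable processes.

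All three proofs start from the following fact. Order the $N-1$ branch points of the tree by decreasing age and give them the \emph{ranks} $2,\dots,N$. Each reproduction event removes one branch point and creates a new one of age zero.

\begin{prop}\label{P1}
For $2\le k\le N$ let $\eta_k$ be the point process of times at which the branch point of rank $k$ is removed. Then $\eta_2,\dots,\eta_N$ are independent Poisson processes, and $\eta_k$ has rate $k-1$.
\end{prop}

This is a finite population form of \cite[Proposition 1]{DKW14}, because a line born at level $k$ of the look-down graph of Donnelly and Kurtz \cite{DK99} has rank $k$ when it dies. Related facts appear in \cite{PW06,PWW11}, and the evolution of the ranked tree shape is studied in \cite{WW}. What we exploit is that the ages of all branch points are functions of the \emph{past} of the $\eta_k$. This yields, on every time scale, an approximation of $\fL$ by an explicit martingale.

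\section{The ages of the branch points}

We write $\bar\xi=\xi-\EE\xi$ for random variables, and $f(I)=f_t-f_s$ and $\osc_If=\sup_{u,v\in[s,t]}|f_u-f_v|$ for $I=(s,t]$. Constants $C,c$ may change from line to line and may depend on $T$ and on the order of a moment. Euler's constant is denoted by $\gamma$.

\begin{proof}[Proof of Proposition \ref{P1}]
Call the sequence of mergers in a tree with labelled leaves its \emph{history}. In Kingman's coalescent the history is uniformly distributed and independent of the ages. Deleting a given leaf defines a bijection from histories with $N$ leaves to triples, consisting of a history with $N-1$ leaves, the rank $k$ of the removed branch point, and one of the $k-1$ lineages to which the leaf can be attached at that rank. Under the uniform law, the reduced history is therefore uniform and independent of the rank, which equals $k$ with probability $(k-1)/\binom N2$.

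In a reproduction event a uniformly chosen leaf is deleted and a uniformly chosen remaining leaf is split. We may relabel the leaves at random after each event. The new history is then uniform again, and independent of the removed rank. By induction, the ranks removed after any fixed time are i.i.d.\ and independent of the event times. As events occur at rate $\binom N2$, the claim follows by Poisson thinning.
\end{proof}

From now on $\eta_k$, $k\ge2$, are independent Poisson processes on $\RR$ with rates $k-1$, and $(\mathcal F_t)$ is their filtration. Put $\Pi_k=\eta_2+\dots+\eta_k$, and let $\tilde\eta_k$, $\tilde\Pi_k$ be the compensated processes. Integrands against these processes are always evaluated at $u-$.

The age $A^N_k$ of the branch point of rank $k$ grows at unit speed, and at each point $u$ of $\Pi_k$ it is replaced by $A^N_{k+1}(u-)$, where $A^N_{N+1}=0$. To find $A_k^N(t)$, go back from $t$ to the last point of $\Pi_k$ in $(-\infty,t]$, from there to the last strictly earlier point of $\Pi_{k+1}$, and so on up to $\Pi_N$. The time travelled is $A^N_k(t)$. By Proposition \ref{P1}, this constructs the age processes of the Moran models of all sizes on one probability space.

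The steps of this backward path are exponential with parameters $\binom k2,\binom{k+1}2,\dots$ and do not depend on $N$. So $A^N_k$ increases to a finite limit $A_k$. The processes $A_k$ are stationary and adapted, and obey the same rule of evolution. For fixed $t$ the variables $X_j(t)=A_j(t)-A_{j+1}(t)$, $j\ge2$, are independent and exponential with parameters $\binom j2$, being the limits of the corresponding variables $X_j^N(t)$. In particular $\EE A_k=2/(k-1)$.

Put $J_2=A_2+X_2$ and $J_k=A_k$ for $k\ge3$. The extra term in $J_2$ accounts for the piece of the tree that is lost when the root changes. For $K\ge2$ let
\[
U^K=A_2+\sum_{k=2}^KA_k=\sum_{j\ge2}(j\wedge K)X_j .
\]
This process grows at speed $K$ and jumps by $-(J_k-A_{K+1})(u-)$ at each point $u$ of $\eta_k$, $k\le K$. Hence $U^K_t-U^K_0=M^K_t+\int_0^tB^K_u\,du$, where
\begin{align*}
M^K_t&=-\sum_{k=2}^K\int_0^t(J_k-A_{K+1})\,d\tilde\eta_k,\\
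B^K&=K-\sum_{k=2}^K(k-1)(J_k-A_{K+1})=-\bar X_2-\sum_{j=2}^K\binom j2\bar X_j .
\end{align*}

We use two standard inequalities. First, let $S=\sum_jc_j(E_j-1)$ with independent standard exponentials $E_j$, where $\sum_jc_j^2\le s^2$ and $\sup_j|c_j|\le b$. Then
\begin{equation}\label{bern}
\|S\|_p\le Cs,\qquad \PP(|S|>x)\le2\exp\big(-c\min(x^2/s^2,\,x/b)\big).
\end{equation}
Second, if $p\ge2$ and $\phi_k$ are predictable with $\|\phi_k(u)\|_p\le b_k$ for all $u$, then Kunita's inequality \cite[Theorem 4.4.23]{A09} and Minkowski's inequality give
\begin{equation}\label{kun}
\Big\|\sup_{t\le\delta}\Big|\sum_k\int_0^t\phi_k\,d\tilde\eta_k\Big|\Big\|_p
\le C\Big(\delta\sum_kkb_k^2\Big)^{1/2}+C\Big(\delta\sum_kkb_k^p\Big)^{1/p}.
\end{equation}

\begin{lm}\label{L1}
Almost surely $\bar U^K$ converges locally uniformly to a c\`adl\`ag process $L$, and $L+2\gamma$ has the law of $\fL$. Put $R^K=L-\bar U^K$. At fixed times, for every $p<\infty$,
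\begin{equation}\label{mom}
\|J_k\|_p\le\frac Ck,\quad\|\bar J_k\|_p\le Ck^{-3/2},\quad\|B^K\|_p\le CK^{1/2},\quad\|R^K\|_p\le CK^{-1/2}.
\end{equation}
Almost surely, for all large $K$ and all $u\in[0,T]$,
\begin{equation}\label{unif}
|\bar A_K(u)|\le C\sqrt{\frac{\log K}{K^3}},\qquad|B^K_u|\le C\sqrt{K\log K},\qquad|R^K_u|\le C\sqrt{\frac{\log K}K}.
\end{equation}
\end{lm}

\begin{proof}
At a fixed time, \eqref{bern} applies to $\bar J_K$, to $B^K$ and to $\bar U^{K'}-\bar U^K$ for any $K'\ge K$. The respective pairs $(s,b)$ are of order $(K^{-3/2},K^{-2})$, $(K^{1/2},1)$ and $(K^{-1/2},K^{-1})$. For a suitable $C$ and large $K$, each of these variables exceeds $Cs\sqrt{\log K}$ in modulus with probability at most $K^{-12}$.

Cut $[0,T]$ into $\lceil TK^7\rceil$ equal cells. By the Borel--Cantelli lemma, almost surely for large $K$, the bounds just obtained hold at all grid points and for all $K'\in[K,2K]$. Moreover no cell contains two points of $\Pi_{2K}$, because this has probability $O(K^{-3})$. Between points of $\Pi_{2K}$, all processes in question are linear with slope at most $K$. Each of their values is therefore within $K^{-6}$ of the value at a grid point, and the bounds extend to $[0,T]$. Summing over dyadic blocks of $K$ gives uniform convergence and \eqref{unif}. Since $R^K_t=\sum_{j>K}(j-K)\bar X_j(t)$, we also get \eqref{mom}.

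Finally, $\bar\ell^N_t=\sum_{j\le N}j\bar X^N_j(t)$ converges in $L^2$ to $L_t=\sum_jj\bar X_j(t)$. Indeed, each term converges, and the terms with $j>K$ have total variance $O(1/K)$ uniformly in $N$. As $\EE\ell_t^N-2\log N\to2\gamma$, the c\`adl\`ag processes $L+2\gamma$ and $\fL$ have the same law.
\end{proof}

We work with $L$ in place of $\fL$. For $I=(s,t]$ and every $K\ge2$,
\begin{equation}\label{dec}
L(I)=M^K(I)+\int_IB^K_u\,du+R^K(I).
\end{equation}
By uniform convergence, $L$ jumps by $-J_k(u-)$ at each point $u$ of $\eta_k$ and has no other jumps. By \eqref{unif} and Poisson tail bounds, almost surely,
\begin{equation}\label{lln}
\sup_{u\in[0,T]}|kJ_k(u)-2|\to0,\qquad \frac{\eta_k((0,T])}k\to T\qquad(k\to\infty).
\end{equation}
We also write $M^K=Y^K+D^K$, where $Y^K=-\sum_{k=2}^K\frac2{k-1}\tilde\eta_k$ is a L\'evy process. By \eqref{mom}, the martingale $D^K$ satisfies
\begin{equation}\label{D}
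\EE D^K(I)^2\le C|I|\sum_{k=2}^Kk\,(k^{-3}+K^{-2})\le C|I|.
\end{equation}

\section{Proof of Theorem \ref{T1}}

We begin with the squared jumps and the mean of $Q$. Put $S_K=\sum_{k=2}^K\int_0^TJ_k^2\,d\eta_k$.

\begin{lm}\label{L2}
The variables $\bar S_K$ converge almost surely and in $L^2$ to a limit $\bar S_\infty$. The limit $W$ exists almost surely, and
\[
W=\lim_{K\to\infty}\big(S_K-4T\log(K/2)\big)=\bar S_\infty+T(4\log2+4\gamma+10).
\]
\end{lm}

\begin{proof}
The $k$-th summand of $\bar S_K$ is $\int_0^TJ_k^2\,d\tilde\eta_k+(k-1)\int_0^T(J_k^2-\EE J_k^2)\,du$. By \eqref{mom} its $L^2$ norm is $O(k^{-3/2})$, which is summable. Next,
\[
\sum_{k\ge2}(k-1)\Var A_k=\sum_{j\ge2}\binom j2^{-1}=2,\qquad \EE J_2^2-\EE A_2^2=8 .
\]
Together with $\EE A_k=2/(k-1)$ this gives $\EE S_K=T(4\log K+4\gamma+10)+o(1)$. By \eqref{lln}, for each $\theta\in(0,1)$ and all small $h$ we have $S_{\lfloor2(1-\theta)/h\rfloor}\le\Sigma(h)\le S_{\lceil2(1+\theta)/h\rceil}$. Let $h\to0$ and then $\theta\to0$.
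\end{proof}

\begin{lm}\label{L3}
As $\delta\to0$, \ $\EE(L_\delta-L_0)^2=4\delta\big(\log(2/\delta)+\gamma+1\big)+O(\delta^{3/2})$.
\end{lm}

\begin{proof}
Let $\xi$ be the chain that steps from $j$ to $j-1$ at rate $\binom j2$, and put $u_j=\EE_j[\xi_\delta\1\{\xi_\delta\ge2\}]$. For $r\le t$ let $\xi_{r,t}=1+\#\{k\le N:A_k^N(t)\ge t-r\}$. Then $\ell^N_t=\int_{-\infty}^t\xi_{r,t}\1\{\xi_{r,t}\ge2\}\,dr$. As a function of $t$, $\xi_{r,t}$ starts from $N$ at time $r$ and steps from $j$ to $j-1$ at the points of $\Pi_j$. Therefore $\EE[\ell^N_\delta\mid\mathcal F_0]=\sum_{j\le N}u_jX^N_j(0)+\text{const}$. Taking the covariance with $\ell_0^N$ and letting $N\to\infty$, we obtain
\begin{equation}\label{cov}
\EE(L_\delta-L_0)^2=8\sum_{j\ge2}\frac{j-u_j}{j(j-1)^2}.
\end{equation}
Write $j-u_j=(j-\mu_j)+\PP_j(\xi_\delta=1)$ with $\mu_j=\EE_j\xi_\delta$. The probability is $\delta+O(\delta^2)$ for $j=2$ and at most $3\delta^2/2$ for $j\ge3$. It contributes $4\delta+O(\delta^2)$ to \eqref{cov}.

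Put $i=j-1$, $\theta=1-e^{-\delta/2}$ and $\theta'=\delta/2$. Jensen's inequality gives $\frac d{d\delta}\mu_j\le-\mu_j(\mu_j-1)/2$, and so $\mu_j\le j/(1+i\theta)$. The process $2/\xi_t-t$ is a supermartingale, so Jensen's inequality also gives $\mu_j\ge j/(1+j\theta')$. Finally $j-\mu_j\le\binom j2\delta$. These three bounds imply
\[
\frac{\theta}{i(1+i\theta)}\le\frac{j-\mu_j}{j\,i^2}\le\frac{\theta'}{i(1+i\theta')}+\min\Big(\theta'^2,\frac{\theta'}{i^2}\Big).
\]
The last term sums to $O(\delta^{3/2})$, and $\sum_{i\ge1}\frac1{i(1+i\theta)}=\log(1/\theta)+\gamma+O(\theta)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\eps=|\cP|$. By Lemma \ref{L3}, $\EE Q(\cP)=4H(\cP)+T(4\log2+4\gamma+4)+O(\eps^{1/2})$. In view of Lemma \ref{L2} it remains to show that
\begin{equation}\label{goal}
\EE\,|Q(\cP)-\EE Q(\cP)-\bar S_\infty|\le C\eps^{1/12}.
\end{equation}
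For an interval $I=(s,t]$ of $\cP$ of length $\delta$, apply \eqref{dec} with $K=\lceil1/\delta\rceil$. Write $L(I)=M+\rho$ with $M=M^K(I)$. By \eqref{kun} and \eqref{mom},
\[
\|\rho\|_p\le C\delta^{1/2},\qquad\|M\|_2^2\le C\delta\log K,\qquad\|\osc_IM^K\|_4^4\le C\delta .
\]
Integration by parts gives
\[
L(I)^2=\sum_{k=2}^K\int_I(J_k-A_{K+1})^2\,d\eta_k+2\int_I(M^K_{u-}-M^K_s)\,dM^K_u+(2M\rho+\rho^2).
\]
We sum each of the three terms over $I$.

\emph{The first term.} Let $K(u)\ge1/\eps$ be the value of $K$ for the interval containing $u$, and put
\[
\phi_k(u)=(J_k-A_{K(u)+1})^2\1\{k\le K(u)\}-J_k^2 .
\]
The centred sum of the first terms differs from $\bar S_\infty$ by $\sum_k\big(\int_0^T\phi_k\,d\tilde\eta_k+(k-1)\int_0^T\bar\phi_k\,du\big)$. By \eqref{mom},
\[
\|\phi_k(u)\|_2\le Ck^{-1}(k\vee\eps^{-1})^{-1},\qquad\|\bar\phi_k(u)\|_2\le Ck^{-3/2}(k\vee\eps^{-1})^{-1}.
\]
Hence this difference has $L^2$ norm at most $C\eps^{1/2}$.

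\emph{The second term.} These are martingale differences. By the Cauchy--Schwarz inequality each has second moment at most
\[
4\int_I\|M^K_u-M^K_s\|_4^2\,\Big\|\sum_{k=2}^K(k-1)J_k(u)^2\Big\|_2\,du\le C\delta^{3/2}\log(1/\delta).
\]
Their sum has $L^2$ norm at most $C\eps^{1/5}$.

\emph{The third term.} We approximate it by a variable that depends only on a short time window. Let $n=\lceil\delta^{-1/3}\rceil$. Split $M=M'+M''$ into the contributions of the $\eta_k$ with $k\le n$ and with $k>n$. Split $\rho=\rho'+\rho''$ with $\rho'=\int_IB^n_u\,du$, so that $\|\rho'\|_p\le C\delta^{5/6}$. Put $\zeta_I=2M''\rho''+\rho''^2$. Then
\[
2M\rho+\rho^2-\zeta_I=2M'\rho+2M''\rho'+\rho'(\rho+\rho'').
\]
By the Burkholder--Davis--Gundy inequality and subadditivity of $x^{2/3}$,
\[
\EE|M'|^{4/3}\le C\,\EE\sum_{k\le n}\int_IJ_k^{4/3}\,d\eta_k\le C\delta n^{2/3}.
\]
Thus $\EE|M'\rho|\le\|M'\|_{4/3}\|\rho\|_4\le C\delta^{13/12}$. The other two products have expected modulus at most $C\delta^{4/3}\sqrt{\log K}$. Replacing the third terms by the $\zeta_I$ therefore costs at most $C\eps^{1/12}$ in $L^1$.

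By \eqref{kun}, $\|M''\|_4\le C\delta^{5/12}$, and hence $\|\zeta_I\|_2\le C\delta^{11/12}$. Let $G_I=\{A_{n+1}(s)<3/n\}$. By \eqref{bern}, $\PP(G_I^c)\le2e^{-cn}$, so $\EE|\zeta_I|\1_{G_I^c}\le C\delta^2$. The variable $\zeta_I$ is a function of the Poisson points in $I$ and of the $A_k(u)$ with $k>n$ and $u\in[s,t]$. On $G_I$ the backward paths defining these ages stay in $(s-3/n,t]$. Consequently $\zeta_I\1_{G_I}$ is determined by the Poisson points in this window.

Consider the intervals of $\cP$ with lengths in $(d/2,d]$. There are at most $2T/d$ of them, and the window of each meets at most $Cd^{-2/3}$ of the other windows. The sum of their variables $\zeta_I\1_{G_I}$ thus has variance at most $Cd^{-1}d^{-2/3}d^{11/6}=Cd^{1/6}$. Adding the standard deviations over $d=\eps,\eps/2,\eps/4,\dots$ gives $C\eps^{1/12}$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

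The upper bound uses a version with jumps of the classical observation that level crossings give partitions of small quadratic variation (see \cite{F71}).

\begin{lm}\label{L4}
Let $f$ be c\`adl\`ag on $[a,b]$ without positive jumps, and let $h>0$. There is a partition of $[a,b]$ on which the sum of the squared increments of $f$ is at most
\[
3h\osc_{(a,b]}f+\sum_{a<u\le b}(\Delta f_u)^2\,\1\Big\{|\Delta f_u|>h,\ f_u=\inf_{[a,u]}f\Big\}.
\]
\end{lm}

\begin{proof}
Put $\tau_0=a$, and let $\tau_i$ be the first time after $\tau_{i-1}$ at which $f\le f_{\tau_{i-1}}-h$. There are finitely many such times, and at each of them $f$ equals its running minimum. The drop $d_i=f_{\tau_{i-1}}-f_{\tau_i}$ lies between $h$ and $h+|\Delta f_{\tau_i}|$. Therefore
\[
d_i^2\le2hd_i+(\Delta f_{\tau_i})^2\1\{|\Delta f_{\tau_i}|>h\},\qquad\sum_id_i\le\osc f .
\]
Let $\tau$ be the last of these times. If $f_b\le f_\tau$, one more step, of size less than $h$, reaches $b$. Otherwise we use the first passage times after $\tau$ of equally spaced levels from $f_\tau$ to $f_b$, at distance at most $h$, and then add the point $b$. These levels are hit exactly, as there are no positive jumps. In both cases the additional cost is at most $h\osc f$.
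\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The infimum is monotone in $\eps$, so it suffices to consider $\eps=T2^{-m}$. Cut $(0,T]$ into the cells $I_i=((i-1)\eps,i\eps]$, and put
\[
\sigma=\sqrt{\eps m},\qquad n=\lceil1/\sigma\rceil,\qquad K=\lceil\sqrt m/\eps\rceil .
\]
By Lemma \ref{L2}, $S_n=2T\log(1/(\eps m))+O(1)$. We have to show that the infimum is $S_n+O(1)$. Below, \emph{eventually} means almost surely for all large $m$, and $O(\cdot)$ bounds may depend on the path.

\emph{Removing the large jumps.} Let $\Gamma_t=\sum_{k\le n}\int_0^tJ_k\,d\eta_k$, $f=L+\Gamma$ and $Y=Y^K-Y^n$. By \eqref{dec}, $f-Y$ has the same increments as $R^K+F$, where
\[
F_t=\int_0^t\Big(B^K+\sum_{k\le n}(k-1)J_k\Big)du+\int_0^tA_{K+1}\,d\tilde\Pi_K-\sum_{n<k\le K}\int_0^t\bar A_k\,d\tilde\eta_k .
\]
By \eqref{kun} and \eqref{mom}, for every $p$,
\[
\|\osc_{I_i}F\|_p\le C\big(\eps\sqrt K+\eps n+\sqrt\eps+n^{-3/2}\big)\le C\sigma m^{-1/4}.
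\]
Let $e_i=\osc_{I_i}F\cdot\1\{\osc_{I_i}F>\sigma m^{-1/8}/2\}$. Taking $p$ large shows that $\PP(e_i>0)\le Cm^{-4}$ and $\|e_i\|_2\le C\sigma m^{-4}$. By \eqref{unif}, $\sup_{[0,T]}|R^K|\le C\sigma m^{-1/4}$ eventually. Hence, eventually,
\begin{equation}\label{fy}
\osc_{I_i}(f-Y)\le\sigma m^{-1/8}+e_i\qquad\text{for all }i.
\end{equation}

Put $w_i=\osc_{I_i}f$, $y_i=\osc_{I_i}Y$ and $g_i=\sum_{k\le n}\eta_k(I_i)/k$. We claim that
\begin{equation}\label{sums}
\sum_iw_i=O(\sigma/\eps),\qquad\sum_{|i-j|\le1}g_iw_j=O(1).
\end{equation}
The sequences $(y_i)$ and $(g_i)$ are i.i.d.\ and independent of each other, with $\EE y_i^2+\EE g_i^2\le C\sigma^2$ and $\EE g_i\le\eps n$. By \eqref{fy}, $w_i\le(y_i+\sigma)+e_i$ eventually. Multiply the first sum in \eqref{sums} by $\eps/\sigma$. With $y_i+\sigma$ in place of $w_i$, both sums then have bounded mean and variance at most $C\eps m^2$. With $e_i$ in place of $w_i$, both have mean at most $Cm^{-3}$. The Borel--Cantelli lemma gives \eqref{sums}.

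\emph{The lower bound.} Let $\cP$ be any partition of mesh at most $\eps$. For each of its intervals, $L(I)^2\ge\Gamma(I)^2-2\Gamma(I)|f(I)|$, and $\sum_I\Gamma(I)^2\ge S_n$. If $I$ meets $I_i$, then $|f(I)|\le\sum_{|j-i|\le1}w_j$. By \eqref{lln}, $\Gamma(I_i)=O(g_i)$ uniformly in $i$ and $m$. So \eqref{sums} gives $Q(\cP)\ge S_n-O(1)$, uniformly in $\cP$.

\emph{The upper bound.} Apply Lemma \ref{L4} to $L$ in each cell, with $h=\sigma/m$. By \eqref{lln}, $\Gamma_T=O(n)$, and so $h\sum_i\osc_{I_i}L=O(1)$ by \eqref{sums}. For $u\in I_i$ let $Z_u=L_u-\inf_{[(i-1)\eps,u]}L$, and define $Z^Y_u$ in the same way from $Y$. Eventually all jumps of rank $k>n$ have size at most $3/k$. With $n'=\lceil3/h\rceil$, our partition thus satisfies
\[
Q(\cP)\le S_n+O(1)+\sum_{n<k\le n'}\frac9{k^2}\int_0^T\1\{Z_{u-}\le3/k\}\,d\eta_k(u).
\]
The last sum differs from its compensator by a variable with second moment at most $Cn^{-2}$, which is summable in $m$. It therefore remains to bound
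\begin{equation}\label{comp}
\sum_{n<k\le n'}\frac1k\int_0^T\1\{Z_u\le3/k\}\,du .
\end{equation}
Note that $\sum_{n<k\le n'}1/k\le C\log m$. Call $I_i$ \emph{bad} if it contains a point of $\Pi_n$ or if $e_i>0$. By \eqref{lln}, Markov's inequality and the Borel--Cantelli lemma, there are $O(1/(\eps m))$ bad cells. They contribute $O(m^{-1}\log m)$ to \eqref{comp}. In the other cells $Z_u\ge Z^Y_u-\sigma m^{-1/8}$ by \eqref{fy}. Their contribution is at most $\sum_i\chi_i$, where
\[
\chi_i=\sum_{n<k\le n'}\frac1k\int_{I_i}\1\{Z^Y_u\le3/k+\sigma m^{-1/8}\}\,du .
\]

Now $Y$ is a centred L\'evy process without positive jumps. Let $\kappa(\theta)=\log\EE e^{\theta Y_1}$. The supremum of $Y$ up to an independent exponential time of rate $q$ is exponential with parameter $\kappa^{-1}(q)$ \cite[Chapter VII, Corollary 2]{B96}. Since $e^{-x}-1+x\ge x^2/3$ on $[0,1]$, for large $m$
\[
\kappa(2/\sigma)\ge\frac{16}{3\sigma^2}\sum_{4/\sigma\le j<K}\frac1j\ge\frac1\eps .
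\]
For $u\le\eps$, time reversal shows that $Z^Y_u$ has the law of $\sup_{v\le u}Y_v$. Taking $q=1/\eps$, we get $\int_0^\eps\PP(Z^Y_u\le z)\,du\le C\eps z/\sigma$ for all $z>0$. Hence
\[
\EE\chi_i\le C\eps\sum_{n<k\le n'}\frac1k\Big(\frac1{k\sigma}+m^{-1/8}\Big)\le C\eps .
\]
The $\chi_i$ are independent and bounded by $C\eps\log m$. So their sum has bounded mean and variance at most $C\eps\log^2m$, and it is $O(1)$ almost surely.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Put $h_n=2^{-n}$ and $a_n=4^n\psi(h_n)$. On $[h_{n+1},h_n]$ we have $a_{n+1}/4\le\psi(x)/x^2\le4a_n$. Thus \eqref{a} and \eqref{b} are equivalent, respectively, to
\begin{equation}\label{disc}
\sum_na_n<\infty,\qquad\sum_n\exp\Big(-\frac c{na_n}\Big)<\infty\quad\text{for some }c>0 .
\end{equation}
For sufficiency we count oscillations by stopping times, as in \cite{L76,M04}. For the necessity of \eqref{b} we follow the covering argument of Taylor \cite{T72}.

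\begin{proof}[Proof of sufficiency]
Assume \eqref{disc}, with the constant $c=c_*$. Both series still converge if $a_n$ is replaced by $\alpha_n=\max(a_n,n^{-2})$. In particular $n\alpha_n\to0$. Put $\delta_n=\theta\alpha_nh_n^2$ and $K_n=\lceil1/\delta_n\rceil$, where $\theta\in(0,1]$ will be chosen below. For large $n$ we have $4^n\le K_n\le e^{2n}$.

Take any partition. Say that one of its intervals $I$ has \emph{type} $n$ if $h_n/2<|L(I)|\le h_n$. It then contributes at most $\delta_n/\theta$. For any $n_0$, the intervals with $|L(I)|>h_{n_0}$ contribute an amount bounded independently of the partition, since $L$ is c\`adl\`ag. The intervals whose length exceeds the $\delta_n$ of their type contribute at most $T/\theta$ in total.

If $|I|\le\delta_n$ and $n\ge n_0(\omega)$, then by \eqref{unif} the last two terms in \eqref{dec}, with $K=K_n$, are at most $Ch_n\sqrt{n\alpha_n}\le h_n/10$ together. If $I$ has type $n$, one of $|D^{K_n}(I)|$ and $|Y^{K_n}(I)|$ therefore exceeds $h_n/5$. Let $\nu^D_n$ and $\nu^Y_n$ be the maximal numbers of disjoint intervals in $(0,T]$, of length at most $\delta_n$, on which these two cases occur. It suffices to show that
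\begin{equation}\label{count}
\sum_n\delta_n\,\EE(\nu^D_n+\nu^Y_n)<\infty .
\end{equation}

Consider the successive times at which a c\`adl\`ag process has moved by more than $h_n/10$ since the preceding such time. Every interval with an increment larger than $h_n/5$ contains one of them. For $D^{K_n}$, orthogonality of martingale increments and \eqref{D} give $\EE\nu^D_n\le Ch_n^{-2}$, so $\delta_n\EE\nu^D_n\le C\alpha_n$. For $Y^{K_n}$, start such a sequence of times in each window $[i\delta_n,(i+2)\delta_n]$. By the strong Markov property, the window contains at least $l$ of them with probability at most $q_n^l$, where
\[
q_n=\PP\Big(\sup_{u\le2\delta_n}|Y^{K_n}_u|\ge h_n/10\Big).
\]
Thus $\delta_n\EE\nu^Y_n\le Cq_n$ as soon as $q_n\le1/2$.

To estimate $q_n$, split $Y^{K_n}$ into the parts with $k\le2^n$, with $2^n<k\le n^22^n$, and with $k>n^22^n$. For each part we bound the probability that its modulus reaches $h_n/30$ by time $2\delta_n$. The first part has expected total variation at most $C\delta_n2^n$, so Markov's inequality gives $C\alpha_n$. For the second, \eqref{kun} with $p=4$ gives $C(\alpha_n^2\log^2n+\alpha_n)\le C\alpha_n$. The third has jumps of size at most $2h_n/n^2$ and variance at most $16n\delta_n$. Bernstein's maximal inequality gives
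\[
2\exp\Big(-\frac{c_0}{\theta n\alpha_n}\Big)+2e^{-c_0n^2},
\]
with an absolute constant $c_0>0$. Choosing $\theta=\min(1,c_0/c_*)$ makes $q_n$ summable, and \eqref{count} follows.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose first that \eqref{a} fails, so that $\sum_kk\psi(1/k)=\infty$. By \eqref{lln}, for all large $k$ the process $\eta_k$ produces at least $kT/2$ jumps in $(0,T]$, each larger than $3/(2k)$. Enclosing finitely many of these jumps in short disjoint intervals shows that $V_\psi=\infty$ almost surely.

Now suppose that \eqref{a} holds and \eqref{b} fails. Put $x_n=1/(na_n)$ and
\[
\mathcal N'=\{n:a_{n+1}\le2a_n\},\qquad\mathcal N=\{n\in\mathcal N':a_n\ge n^{-2}\}.
\]
We claim that $\sum_{n\in\mathcal N}e^{-cx_n}=\infty$ for every $c>0$. Otherwise, for some $c$ the sum over $\mathcal N'$ would be finite too, and $x_n\to\infty$ along $\mathcal N'$. Since $a_n\to0$, each $n$ is followed by a first element $n+i$ of $\mathcal N'$, with $i\ge0$, and then $x_n\ge2^ix_{n+i}$. The sum over all $n$ would thus be at most $\sum_{n\in\mathcal N'}\sum_{i\ge0}e^{-c2^ix_n}<\infty$, contrary to our assumption.

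Fix $\theta\in(0,1]$ and put $\delta_n=\theta\psi(h_n)=\theta a_nh_n^2$, $K_n=\lceil1/\delta_n\rceil$ and $I_n=(\delta_n/2,\delta_n]$. The sequence $\delta_n$ is nonincreasing, and $\delta_{n+1}\le\delta_n/2$ for $n\in\mathcal N$. So the intervals $I_n$, $n\in\mathcal N$, are disjoint, and the variables $Y^{K_n}(I_n)$, $n\in\mathcal N$, are independent.

For large $n\in\mathcal N$ we have $K_n\ge4^n$. The part of $Y^{K_n}(I_n)$ that comes from $k>2^{3n/2}$ is a centred compound Poisson variable, with variance $s_n^2\ge cn\delta_n$ and jumps at most $C2^{-3n/2}$. By the Berry--Esseen theorem, its distribution function is within $C2^{-3n/2}/s_n\le C\sqrt{n/\theta}\,2^{-n/2}$ of the normal one with the same variance. Conditioning on the remaining, independent part, we obtain
\[
\PP\big(|Y^{K_n}(I_n)|\ge3h_n\big)\ge c\,e^{-Cx_n/\theta}-C\sqrt{n/\theta}\,2^{-n/2}.
\]
By the second Borel--Cantelli lemma these events occur for infinitely many $n\in\mathcal N$. On the other hand, \eqref{mom}, \eqref{dec} and \eqref{D} give
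\[
\PP\big(|L(I_n)-Y^{K_n}(I_n)|>h_n\big)\le C\delta_nh_n^{-2}\le Ca_n,
\]
which is summable. Hence $|L(I_n)|\ge2h_n$ infinitely often. For each such $n$, one of the two values $\delta\in\{\delta_n/2,\delta_n\}$ satisfies $|L_\delta-L_0|\ge h_n$, and so $\psi(|L_\delta-L_0|)\ge\delta/\theta$.

By stationarity and Fubini's theorem, almost surely almost every $t\in(0,T)$ is the left endpoint of arbitrarily short intervals $I$ with $\psi(|L(I)|)\ge|I|/\theta$. Vitali's covering theorem provides finitely many disjoint such intervals in $[0,T]$ of total length at least $T/2$. Therefore $V_\psi\ge T/(2\theta)$ almost surely. Letting $\theta\to0$ along a sequence completes the proof.
\end{proof}

\end{document}
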